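\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Des}{\mathrm{Des}}

\begin{document}

\title[Schur positivity in LLT equivalence classes]{Schur positivity in LLT
equivalence classes: \\ shapes with a short second row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assaf conjectured that each equivalence class of her involutions on
tuples of tableaux has a Schur positive generating function. For every
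tuple of skew shapes, we prove that the coefficient of $s_\lambda$ in each
class is nonnegative when $\lambda$ or its conjugate is $(a,b,1^j)$ with
$b\le4$. We also prove that no dual equivalence of uniformly bounded range
preserves the LLT statistic. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

One way to explain why a quasisymmetric generating function is Schur
positive is to divide the objects it counts into small families that are
already Schur positive. The dual equivalence graphs of Assaf \cite{As} do
this with involutions $\varphi_i$ whose classes each contribute one Schur
function. The motivating examples are the polynomials of Lascoux, Leclerc
and Thibon \cite{LLT}, which are indexed by $k$-tuples of skew shapes and
from which Macdonald polynomials are assembled \cite{HHL}.

For these polynomials Assaf defined involutions $D_i$ that preserve the
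diagonal inversion number and move only the entries $i-1,i,i+1$. They form
a dual equivalence when $k\le2$, but in general their classes are larger.
For example, for four single cells on one diagonal, the words
\[
  3124,\quad 2314,\quad 2143,\quad 1423,\quad 1342
\]
encode a single class, with generating function $s_{(3,1)}+s_{(2,2)}$.
She conjectured that the generating function $F_\C$ of every class $\C$ is
Schur positive \cite[Conjecture 5.6]{As}.

The conjecture holds for any number of single cells on one diagonal, and it
has been checked for at most $12$ cells \cite{As}; the classes in the first
case are those of the forgotten monoid \cite{NS}. Roberts \cite{Ro}
extended the case $k\le2$ to tuples of diameter at most $3$. Blasiak
\cite{Bl} and Blasiak and Fomin \cite{BF} translated the problem into the
language of noncommutative Schur functions. They treated hooks, the shapes
$(a,2)$ and their conjugates for a much larger family of graphs, and they
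showed that Schur positivity fails in that family. Whole LLT polynomials
are Schur positive \cite{GH}, and positive tableau formulas for Macdonald
and vertical strip LLT polynomials have recently appeared
\cite{GGQZ,JJL}. These results concern sums of classes and do not imply the
conjecture.

We do not settle the conjecture. We prove it coefficient by coefficient on
a family of shapes, with no restriction on the tuple. For every class $\C$,
Theorem~\ref{thm:main} gives
\[
  \langle F_\C,s_\lambda\rangle\ge0
  \qquad\text{if $\lambda$ or $\lambda'$ is $(a,b,1^j)$ with $b\le4$.}
\]
The proof is a short induction and uses no computation.

One might hope to avoid the conjecture by replacing the $D_i$ with a true
dual equivalence that moves a few more entries. Theorem~\ref{thm:range}
rules this out. Suppose that a dual equivalence for $k$ single cells on one
diagonal preserves the diagonal inversion number, and that $\varphi_i$
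moves only entries between $i-r$ and $i+r$. Then
\[
  r(r+1)\ge\lfloor (k-1)/2\rfloor .
\]

Section~\ref{sec:prelim} rewrites the classes in terms of words and recalls
noncommutative Schur functions. Section~\ref{sec:positive} proves an
inequality for words with at most one descent and deduces the positivity
theorem. Section~\ref{sec:range} proves the bound on the range.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Tuples of tableaux and words}

Let $\bmu=(\mu^{(0)},\ldots,\mu^{(k-1)})$ be a tuple of skew shapes with $n$
cells. A cell of content $d$ in $\mu^{(i)}$ has \emph{shifted content}
$kd+i$. Name the cells $1,\ldots,n$ in content reading order, so that their
shifted contents weakly increase, and call these names \emph{letters}. Two
letters are \emph{near} if their shifted contents differ by at most $k$,
and \emph{far} otherwise. We use only the following property:
\begin{equation}
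  \text{if $a\le a'<c'\le c$ and $a,c$ are near, then $a',c'$ are near.}
  \label{eq:near}
\end{equation}
An \emph{alphabet} is a finite ordered set with a symmetric nearness
relation satisfying \eqref{eq:near}. Any subset of an alphabet is an
alphabet. All our words have distinct letters.

\begin{definition}
Let $\equiv$ be the equivalence relation on words generated by the
following replacements of three consecutive letters, where $a<b<c$:
\begin{align}
  b\,ac&\equiv ac\,b, & b\,ca&\equiv ca\,b
    &&\text{if $a,c$ are near,}\label{eq:R}\\
  b\,ac&\equiv b\,ca, & ac\,b&\equiv ca\,b
    &&\text{if $a,c$ are far.}\label{eq:K}
\end{align}
A \emph{class} is an equivalence class of $\equiv$. Its generating function
is
\[
  F_\C=\sum_{w\in\C}Q_{\Des(w)},
\]
where $\Des(w)=\{i:w_i>w_{i+1}\}$ and $Q_D$ is the fundamental
quasisymmetric function.
\end{definition}

Encode a standard tuple of tableaux of shape $\bmu$ by the word $w$ in which
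$w_i$ is the cell containing $i$. This is the inverse of the content reading
word, so $\Des(w)$ is the descent set of the tuple. The involution $D_i$ of
\cite[Section 5.2]{As} fixes $w$ if $w_{i-1}w_iw_{i+1}$ is monotone, and
otherwise applies \eqref{eq:R} or \eqref{eq:K} to these three letters. It
takes standard tuples to standard tuples \cite[Proposition 5.2]{As}. Hence
every equivalence class under the $D_i$ is a class in our sense.

\subsection{Noncommutative Schur functions}

Fix an alphabet. Let $\R$ be the ring with $\mathbb Z$-basis the classes of
words in this alphabet. The product is concatenation, declared to be zero
if a letter is repeated. We identify a word with its class. An element of
$\R$ is \emph{positive} if all its coefficients in this basis are
nonnegative. Sums and products of positive elements are positive. For
$f\in\R$ and a set of letters $U$, let $f[U]$ be the part of $f$ supported on
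words whose set of letters is $U$.

Let $h_r(\bu)\in\R$ be the sum of the increasing words of length $r$. Each of
\eqref{eq:R} and \eqref{eq:K} implies $bca+acb=bac+cab$. The other generators
of the ideal $I_{\mathrm C}$ of \cite{BF} involve repeated letters, so they
also vanish in $\R$. The following version of the method of Fomin and Greene
\cite{FG} therefore applies.

\begin{proposition}[{\cite[Section 2]{BF}}]
\label{prop:FG}
The elements $h_r(\bu)$ commute, so $h_r\mapsto h_r(\bu)$ defines a
homomorphism $f\mapsto f(\bu)$ from symmetric functions to $\R$. Each $F_\C$
is symmetric, and $\langle F_\C,s_\lambda\rangle$ is the coefficient of $\C$
in $s_\lambda(\bu)$.
\end{proposition}

The identity $\sum_i(-1)^ie_ih_{r-i}=0$ for $r\ge1$ shows that $e_j(\bu)$ is the
sum of the decreasing words of length $j$. Then
$e_jh_r=s_{(r,1^j)}+s_{(r+1,1^{j-1})}$ and induction on $j$ give
\begin{equation}
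  s_{(r,1^j)}(\bu)=\sum_{w_1>\cdots>w_{j+1}<\cdots<w_{j+r}} w_1\cdots w_{j+r}.
  \label{eq:hook}
\end{equation}

\section{Positivity within a class}
\label{sec:positive}

\subsection{Corners and partners}

We need one invariant of classes and one family of equivalences. Removing
an extreme attacking pair, as we do below, is also the key step in the proof
of LLT symmetry in \cite{HHL}. Here it must be done without leaving the
class.

\begin{definition}
A \emph{corner} of an alphabet is a near pair $a<c$ such that no other near
pair $a'<c'$ in the alphabet satisfies $a'\le a$ and $c\le c'$.
\end{definition}

\begin{lemma}
\label{lem:corner}
If $a<c$ is a corner of $U$, then the relative order of $a$ and $c$ is
constant on each class of words with set of letters $U$.
\end{lemma}

\begin{proof}
A move \eqref{eq:K} reverses only a far pair. A move \eqref{eq:R} on letters
$x<y<z$ reverses only the pairs $x,y$ and $y,z$. Neither is a corner, because
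$x,z$ are near.
\end{proof}

From now on, a set of letters that occurs in a product stands for the
increasing word on that set.

\begin{definition}
Let $Y$ be a nonempty set of letters smaller than $c$. The \emph{partner} of
$c$ in $Y$ is the smallest letter of $Y$ near $c$ if there is one, and the
largest letter of $Y$ otherwise.
\end{definition}

\begin{lemma}
\label{lem:partner}
If $p$ is the partner of $c$ in $Y$, then
$c\cdot Y\equiv (Y\setminus p)\cdot cp$.
\end{lemma}

\begin{proof}
Each $y\in Y$ with $y<p$ is far from $c$ and is followed in $Y$ by a letter
$y'$ with $y<y'<c$. Thus $cyy'\equiv ycy'$ by \eqref{eq:K}, and $c$ moves right
until it immediately precedes $p$. If any letters of $Y$ follow $p$, then
$p,c$ are near and these letters lie between $p$ and $c$ in value. They
commute with $cp$ by \eqref{eq:R}.
\end{proof}

\subsection{Words with at most one descent}

By Proposition~\ref{prop:FG}, a class contains equally many terms of
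$h_m(\bu)h_l(\bu)$ and of $h_l(\bu)h_m(\bu)$. We now compare the last letters
of these terms.

\begin{definition}
Let $U=A\sqcup B$, where every letter of $A$ is smaller than every letter of
$B$. Suppose that $|U|=l+m$ with $0\le l<m$. Set
\begin{equation}
  \Delta_l(A,B)=\sum_{\substack{Y\subseteq A\\|Y|=l}}(U\setminus Y)\cdot Y
  \;-\sum_{\substack{Y\subseteq A\\|Y|=m}}(U\setminus Y)\cdot Y .
  \label{eq:Delta}
\end{equation}
We call the terms of the second sum the \emph{negative terms}.
\end{definition}

For example,
\[
  \Delta_2(\{1,2,3\},\{4,5\})=14523+24513+34512-45123 .
\]
If $1,5$ is the only far pair, then
$45123\equiv41352\equiv34152\equiv34512$, so this element is positive. Which
word cancels the negative term depends on the nearness relation.

\begin{proposition}
\label{prop:transfer}
Fix $l\ge0$, and suppose that $\Delta_l(A,B)$ is positive for all $A,B$ in all
alphabets. Then $s_{(m,l+1,1^j)}(\bu)$ is positive in all alphabets, for all
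$m>l$ and $j\ge0$.
\end{proposition}

\begin{proof}
We first check the identity
\begin{equation}
  s_{(m,l+1,1^j)}=s_{(l+1,1^j)}\,h_m-s_{(m+1,1^j)}\,h_l .
  \label{eq:pieri}
\end{equation}
For $j=0$ it is the Jacobi--Trudi formula. For $j\ge1$, put
\[
  \alpha_i=(m+l+1-i,i,1^j),\qquad \beta_i=(m+l+2-i,i,1^{j-1}).
\]
By the Pieri rule, the first product in \eqref{eq:pieri} is
$\sum_{i=1}^{l+1}(s_{\alpha_i}+s_{\beta_i})$, and the second is the same sum
with $s_{\alpha_{l+1}}$ omitted. This proves \eqref{eq:pieri}.

Let $h_r^{>t}$ be the sum of the increasing words of length $r$ in letters
larger than $t$. By \eqref{eq:hook} and \eqref{eq:pieri},
\[
  s_{(m,l+1,1^j)}(\bu)=\sum_{v_1>\cdots>v_j>t} v_1\cdots v_j\,t\,
  \bigl(h_l^{>t}\,h_m(\bu)-h_m^{>t}\,h_l(\bu)\bigr).
\]
It suffices to show that the element in parentheses is positive.

Reverse every word and also reverse the order of the alphabet, keeping the
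nearness relation. This preserves \eqref{eq:near}, carries the relations
\eqref{eq:R} and \eqref{eq:K} to those of the reversed alphabet, and takes
increasing words to increasing words. It takes the part of our element with
set of letters $U$ to $\Delta_l(A,U\setminus A)$ in the reversed alphabet,
where $A$ consists of the letters of $U$ that were larger than $t$. This is
positive by hypothesis.
\end{proof}

\begin{theorem}
\label{thm:Delta}
For $l\le3$, the element $\Delta_l(A,B)$ is positive for all $A,B$ in all
alphabets.
\end{theorem}

\begin{proof}
We use induction on $l$. If $B=\varnothing$, then
\[
  \Delta_l(A,B)=\bigl(h_m(\bu)h_l(\bu)-h_l(\bu)h_m(\bu)\bigr)[U]=0 .
\]
A negative term has $B\subseteq U\setminus Y$ and $|U\setminus Y|=l$, so there
are none if $|B|>l$. In particular the theorem holds for $l=0$. Assume from
now on that $1\le|B|\le l\le3$, and let $c$ be the largest letter of $U$. In
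every term of \eqref{eq:Delta}, the letter $c$ immediately precedes the
nonempty word $Y$.

\smallskip
\emph{Case 1: $B=\{c\}$.} Split the terms of $\Delta_l(U,\varnothing)=0$
according to whether $c\in Y$. This gives
\[
  \Delta_l(A,\{c\})
  =\bigl(h_l(\bu)h_{m-1}(\bu)-h_m(\bu)h_{l-1}(\bu)\bigr)[A]\cdot c
  =s_{(m-1,l)}(\bu)[A]\cdot c ,
\]
which is positive by induction and Proposition~\ref{prop:transfer}.

\smallskip
\emph{Case 2: $c$ is far from every letter of $A$.} The partner of $c$ in $Y$
is $t=\max Y$. Group the terms by $t$ and apply Lemma~\ref{lem:partner} to
obtain
\[
  \Delta_l(A,B)=\sum_{t\in A}
  \Delta_{l-1}\bigl(\{x\in U:x<t\},\,\{x\in U:t<x<c\}\bigr)\cdot ct .
\]
This is positive by induction.

\smallskip
In the remaining cases $|B|\ge2$, and $A$ has a smallest letter $p$ near $c$.
Whenever $p\in Y$, it is the partner of $c$ in $Y$. So
Lemma~\ref{lem:partner} gives
\begin{equation}
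  \Delta_l(A,B)=\Delta_{l-1}(A\setminus p,B\setminus c)\cdot cp+E,
  \label{eq:split}
\end{equation}
where $E$ is the signed sum of the terms of \eqref{eq:Delta} with $p\notin Y$.
The first summand is positive by induction. A negative term of $E$ has
$B\cup\{p\}\subseteq U\setminus Y$, which requires $|B|+1\le l$. We are
therefore done unless $l=3$ and $B=\{b,c\}$ has two letters. Then $E$ has
exactly one negative term, the word
\[
  N=pbc\cdot(A\setminus p).
\]
By \eqref{eq:near}, the letters $p,b$ are near. Let $q\le p$ be the smallest
letter of $U$ near $b$.

\smallskip
\emph{Case 3: $p=\max A$.} Here $E=\Delta_3(A\setminus p,\{p,b,c\})$. Since $c$
is far from every letter of $A\setminus p$, this is positive by Case~2.

\smallskip
\emph{Case 4: $p<\max A$ and $q=p$.} Let $y\in A$ be the next letter after $p$.
The terms of $E$ with $y\notin Y$ do not include $N$, so their sum is
positive. In the other terms of $E$, the partner of $c$ in $Y$ is $y$. By
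Lemma~\ref{lem:partner} their signed sum is $E'\cdot cy$, where $E'$ is the
signed sum of the terms of $\Delta_2(A\setminus y,\{b\})$ with $p\notin Y$.
These are exactly the terms in which $p$ precedes $b$.

In the alphabet $U\setminus\{y,c\}$, the letter $b$ is the largest and $p$ is
the smallest letter near it. Thus $p<b$ is a corner of this alphabet. By
Lemma~\ref{lem:corner}, $E'$ is obtained from the positive element
$\Delta_2(A\setminus y,\{b\})$ by discarding entire classes. Hence $E'$ is
positive, and so is $E$.

\smallskip
\emph{Case 5: $p<\max A$ and $q<p$.} Now $q$ is far from $c$, so $q<b$ is a
corner of $U$. By Lemma~\ref{lem:corner}, there are two kinds of classes $\C$
to consider.

Suppose that $q$ precedes $b$ in $\C$. Then $N\notin\C$, so the coefficient of
$\C$ in \eqref{eq:split} is nonnegative.

Suppose that $b$ precedes $q$ in $\C$. The elements $\Delta_3(A,\{b,c\})$ and
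$\Delta_3(A\cup\{b\},\{c\})$ differ only by terms with $b\in Y$. These words end
in $b$, so they do not lie in $\C$. Hence $\C$ has the same coefficient in both
elements, and this coefficient is nonnegative by Case~1.
\end{proof}

\subsection{The Schur coefficients}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $\C$ be a class in any alphabet; for example, an equivalence class under
the $D_i$ for any tuple of skew shapes. If $\lambda$ or $\lambda'$ is
$(a,b,1^j)$ with $b\le4$, then $\langle F_\C,s_\lambda\rangle\ge0$.
\end{theorem}

\begin{proof}
For a single row, $s_\lambda(\bu)$ is a sum of words. For $\lambda=(a,b,1^j)$
with $1\le b\le4$, it is positive by Theorem~\ref{thm:Delta} and
Proposition~\ref{prop:transfer} with $l=b-1$. In both cases
Proposition~\ref{prop:FG} gives the result.

For the conjugate shapes, note that reversing words preserves the relations
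\eqref{eq:R} and \eqref{eq:K}. So it takes $\C$ to a class $\C'$. On words of
length $n$ it replaces the descent set $D$ by
$\{n-i: 1\le i<n,\ i\notin D\}$. The corresponding map on fundamental
quasisymmetric functions restricts to $\omega$ on symmetric functions. Hence
$\langle F_\C,s_\lambda\rangle=\langle F_{\C'},s_{\lambda'}\rangle$.
\end{proof}

The local Schur positivity of the $D_i$ concerns windows of up to six
consecutive entries, and for five and six entries it is verified in
\cite[Theorem 5.4]{As} by enumerating cases. Theorem~\ref{thm:main} proves it
uniformly, and for one more entry.

\begin{corollary}
For any tuple of skew shapes and $0\le i-h\le4$, every class under
$D_h,\ldots,D_i$ has a Schur positive restricted generating function.
\end{corollary}

\begin{proof}
The factors $w_{h-1}\cdots w_{i+1}$ of the words in such a class form a class
of words of length at most $7$. A partition not covered by
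Theorem~\ref{thm:main} contains $(3,3,2)$, $(5,5)$ or $(2,2,2,2,2)$, and so has
size at least $8$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:transfer}, the identities in Cases~1 and~2, and
\eqref{eq:split} hold for every $l$. The bound $l\le3$ is used only to control
the negative terms of $E$. If Theorem~\ref{thm:Delta} holds for all $l$, then
Theorem~\ref{thm:main} holds for all $b$. We have not proved this.
\end{remark}

\section{The range of a dual equivalence}
\label{sec:range}

Let $\bmu$ consist of $n$ single cells of the same content, so that $k=n$. The
standard tuples are then all the permutations of $1,\ldots,n$, and the
diagonal inversion number is the usual inversion number.

We use one fact about a dual equivalence $\{\varphi_i\}$: each of its classes
is isomorphic to the standard tableaux of a single shape, by a bijection that
preserves descent sets and carries $\varphi_i$ to the $i$th elementary dual
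equivalence \cite[Theorems 3.7 and 4.2]{As}.

\begin{definition}
A dual equivalence has \emph{range} $r$ if $\varphi_i$ never moves an entry
outside $[i-r,i+r]$. Equivalently, the words $w$ and $\varphi_i(w)$ agree in
all positions outside this interval.
\end{definition}

A dual equivalence on permutations that preserves the inversion number
exists. It is obtained by transporting the elementary dual equivalences
through Foata's bijection \cite{Fo}. However, its range must grow with $n$,
and so must that of any other.

\begin{theorem}
\label{thm:range}
If a dual equivalence of range $r$ for $n$ single cells of the same content
preserves the diagonal inversion number, then
$r(r+1)\ge\lfloor(n-1)/2\rfloor$.
\end{theorem}

\begin{proof}
Put $j=\lfloor(n-1)/2\rfloor$. We may assume that $j>r$. The word
\[
  w^{(1)}=(j+1)\,1\,2\cdots j\,(j+2)\cdots n
\]
has $j$ inversions and descent set $\{1\}$. The only standard tableau with
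this descent set has shape $(n-1,1)$. So the class of $w^{(1)}$ is a path
$w^{(1)},\ldots,w^{(n-1)}$, where $w^{(i)}=\varphi_i(w^{(i-1)})$ and
$\Des(w^{(i)})=\{i\}$. Each of these words has $j$ inversions. In particular
$w^{(n-1)}$ ends in $n-j$, and therefore begins with $1\,2\cdots(n-j-1)$.

Let $p=j-r$. The word $w^{(p)}$ is obtained from $w^{(1)}$ by
$\varphi_2,\ldots,\varphi_p$, so the two agree after position $p+r=j$. Hence
$w^{(p)}_i=i$ for $i>j+1$. Likewise $w^{(n-1)}$ is obtained from $w^{(p)}$ by
$\varphi_{p+1},\ldots,\varphi_{n-1}$, so these two agree in positions
$i\le p-r$. Since $p-r\le n-j-1$, we get $w^{(p)}_i=i$ for $i\le p-r$.

The only descent of $w^{(p)}$ is at $p$. Each of its inversions therefore
joins a position in $(p-r,p]$ to a position in $(p,j+1]$. There are at most
$r(r+1)$ such pairs, so $j\le r(r+1)$.
\end{proof}

\begin{thebibliography}{GGQZ}

\bibitem[As]{As}
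S.~H. Assaf, \emph{Dual equivalence graphs I: A new paradigm for Schur
positivity}, Forum Math. Sigma \textbf{3} (2015), e12; arXiv:1506.03798.

\bibitem[Bl]{Bl}
J.~Blasiak, \emph{What makes a $D_0$ graph Schur positive?},
J. Algebraic Combin. \textbf{44} (2016); arXiv:1411.3624.

\bibitem[BF]{BF}
J.~Blasiak and S.~Fomin, \emph{Noncommutative Schur functions, switchboards,
and Schur positivity}, Selecta Math. (N.S.) \textbf{23} (2017);
arXiv:1510.00657.

\bibitem[Fo]{Fo}
D.~Foata, \emph{On the Netto inversion number of a sequence},
Proc. Amer. Math. Soc. \textbf{19} (1968), 236--240.

\bibitem[FG]{FG}
S.~Fomin and C.~Greene, \emph{Noncommutative Schur functions and their
applications}, Discrete Math. \textbf{193} (1998), 179--200.

\bibitem[GH]{GH}
I.~Grojnowski and M.~Haiman, \emph{Affine Hecke algebras and positivity of
LLT and Macdonald polynomials}, preprint, 2007.

\bibitem[GGQZ]{GGQZ}
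F.~Gu, P.~L. Guo, D.~Qiu and M.~Zhang, \emph{A combinatorial formula for
modified $(q,t)$-Kostka polynomials}, arXiv:2612.31157.

\bibitem[HHL]{HHL}
J.~Haglund, M.~Haiman and N.~Loehr, \emph{A combinatorial formula for
Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005), 735--761.

\bibitem[JJL]{JJL}
Z.~Jiang, N.~Jing and N.~Liu, \emph{Positive tableau formulas for the Schur
coefficients of modified Macdonald and vertical-strip LLT polynomials},
arXiv:2612.32112.

\bibitem[LLT]{LLT}
A.~Lascoux, B.~Leclerc and J.-Y. Thibon, \emph{Ribbon tableaux,
Hall--Littlewood functions, quantum affine algebras, and unipotent
varieties}, J. Math. Phys. \textbf{38} (1997), 1041--1068.

\bibitem[NS]{NS}
J.-C. Novelli and A.~Schilling, \emph{The forgotten monoid},
RIMS K\^oky\^uroku Bessatsu \textbf{B8} (2008), 71--83.

\bibitem[Ro]{Ro}
A.~Roberts, \emph{Dual equivalence graphs revisited and the explicit Schur
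expansion of a family of LLT polynomials}, J. Algebraic Combin.
\textbf{39} (2014), 389--428.

\end{thebibliography}

\end{document}
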